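\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\title{The least intermediate degree spectrum on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NC}{\mathbf{N}}
\newcommand{\CE}{\mathbf{CE}}
\newcommand{\DCE}{\mathbf{DCE}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\DgSp}{DgSp}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\cat}{cat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
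\newtheorem{innerpreview}{Theorem}
\newenvironment{preview}[1]{\renewcommand{\theinnerpreview}{\ref{#1}}\begin{innerpreview}}{\end{innerpreview}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
The degree spectra on a cone of relations on countable structures are partially ordered by inclusion. By a theorem of Harizanov, this order begins with the computable degree, followed by the c.e.\ degrees. Harrison-Trainor showed that there are incomparable spectra already within the d.c.e.\ degrees. We prove that there is nevertheless a third spectrum. It consists of the degrees of those d.c.e.\ sets whose approximations form noncrossing partitions, and it is contained in the spectrum of every relation, on any structure, which is not intrinsically of c.e.\ degree on a cone. There is no fourth spectrum. We also characterize, for arbitrary relations, the two ends of the interval between the c.e.\ degrees and the $\Delta^0_2$ degrees. A spectrum goes beyond the c.e.\ degrees exactly when there are difference-free tuples over all parameters, and it contains all $\Delta^0_2$ degrees exactly when it contains them uniformly. The intermediate spectra are directed and have no maximal element, they need not be closed under join, and continuum many of them consist of d.c.e.\ degrees.
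\end{abstract}

\section{Introduction}

Consider a countable structure $\cA$ together with a relation $R$ which is not part of its language. In different computable copies of $\cA$, the relation may have different Turing degrees. These degrees form the \emph{degree spectrum} of $R$. Priority arguments produce many pathological spectra, but the pathologies tend to disappear upon relativization. Montalb\'an therefore proposed comparing spectra \emph{on a cone}, that is, relative to all sufficiently powerful oracles. The hope, as set out in Harrison-Trainor's monograph \cite{HT18}, is to find fullness theorems, saying that a spectrum which is not small must be large, and to give names to the spectra which occur.

The model is a theorem of Harizanov \cite{Har91}: on a cone, a spectrum either is the computable degree or contains every c.e.\ degree. So there is a first spectrum and a second one. Beyond this point, the known results about $\Delta^0_2$ spectra have suggested disorder. Harrison-Trainor \cite{HT18} found two incomparable spectra between the c.e.\ and the d.c.e.\ degrees, so the obvious next case of Harizanov's theorem is false. Call a spectrum \emph{intermediate} if it lies strictly between the c.e.\ degrees and the $\Delta^0_2$ degrees. Wright \cite{Wri18} asked whether such spectra occur on $(\omega,<)$. Bazhenov, Kaloci\'nski, and Wroc{\l}awski \cite{BKW22} showed that they do. Damaj and Harrison-Trainor \cite{DHT24} showed that they do on a cone, and that there are uncountably many of them.

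Our main result is that Harizanov's theorem does have a next case. It concerns the following class of degrees.

\begin{definition}
Two disjoint subsets of $\omega$ \emph{cross} if there are $a<b<c<d$ with $a,c$ in one of them and $b,d$ in the other. Let $\NC_2$ be the class of degrees of the sets
\[ \{x : \text{the $E$-class of $x$ has exactly two elements}\}, \]
where $E$ is a computable equivalence relation on $\omega$ whose classes have at most three elements and do not cross. We call these the \emph{noncrossing d.c.e.\ degrees}.
\end{definition}

If crossings are allowed, this is a description of the d.c.e.\ degrees. Forbidding them amounts to requiring that each change in the approximation initialize everything of lower priority, as happens in the usual presentation of Cooper's construction of a properly d.c.e.\ degree \cite{Coo71}.

\begin{preview}{thm:third}
The class $\NC_2$ is the degree spectrum on a cone of a relation, and it lies strictly between the c.e.\ and the d.c.e.\ degrees. The degree spectrum on a cone of any relation on any structure is the computable degree, is the c.e.\ degrees, or contains $\NC_2$.
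\end{preview}

The fullness half of this theorem holds for arbitrary analytic sets of pairs of reals (Theorem~\ref{thm:dichotomy}). In that form it is an analogue, one level higher, of Solecki's dichotomy \cite{Sol98,PS12}, by which a Borel function is either $\sigma$-continuous or as complicated as the Turing jump.

There is a structural test for which alternative holds. Harrison-Trainor introduced \emph{difference-free} (d-free) tuples and proved that their existence over all parameters yields a non-c.e.\ degree. He gave an exact criterion for intrinsically d.c.e.\ relations, and \cite{DHT24} gives one for block functions on $(\omega,<)$. Whether d-free tuples are necessary in general is left open in \cite[Section 3.1]{DHT24}. They are.

\begin{preview}{thm:dfree}
A relation is intrinsically of c.e.\ degree on a cone if and only if there is a tuple over which no tuple is d-free.
\end{preview}

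In Section~\ref{sec:above} we show that the sequence of first, second, and third spectra stops here: $\NC_2$ is the intersection of two strictly larger spectra (Theorem~\ref{thm:nofourth}). We also show that $\NC_2$ is not closed under join (Theorem~\ref{thm:join}), and that $(\mathcal{P}(\omega),\subseteq)$ embeds into the spectra between the c.e.\ and the d.c.e.\ degrees (Theorem~\ref{thm:many}).

Section~\ref{sec:top} concerns the upper end of the intermediate spectra. Here the difficulty, identified in \cite[Chapter 4]{HT18}, is that a relation might take every $\Delta^0_2$ degree without there being one method of coding which works for all $\Delta^0_2$ sets. For block functions this is excluded by the coding sequences of \cite{DHT24}. We exclude it for all relations, by means of a partition theorem for the limit operator.

\begin{preview}{thm:uniform}
If the degree spectrum on a cone of a relation contains all $\Delta^0_2$ degrees, then it does so uniformly: relative to a fixed oracle, three fixed Turing functionals produce the copy and both reductions from any convergent approximation.
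\end{preview}

It follows that any two intermediate spectra are contained in a third, and that no intermediate spectrum is maximal (Corollary~\ref{cor:directed}).

\section{Preliminaries}

\subsection{Spectra on a cone}

Structures are countably infinite, with countable relational languages, and their copies have domain $\omega$. As in \cite{HT18}, the additional relation $R$ is assumed to be invariant under automorphisms, so that it has a well-defined image $R^{\cB}$ in each copy $\cB$. For $X\geq_T\cA\oplus R$, let
\[ \DgSp^X_{\cA}(R)=\{\deg_T(R^{\cB}\oplus X) : \cB\cong\cA,\ \cB\leq_T X\}. \]
We write $\CE(X)$ and $\DCE(X)$ for the degrees of the sets $A\oplus X$ with $A$ c.e., respectively d.c.e., in $X$. Other classes of degrees are relativized in the same way.

A statement holds \emph{on a cone} if it holds for all $X$ computing some fixed $Z$. Unless an oracle is displayed, inclusions between spectra and classes of degrees are meant on a cone. In particular, $R$ is \emph{intrinsically of c.e.\ degree on a cone} if $\DgSp^X_{\cA}(R)\subseteq\CE(X)$ on a cone. The set of pairs $(\cB,R^{\cB})$ with $\cB\cong\cA$ is an isomorphism class, and so is Borel. By Martin's theorems \cite{Mar68,Mar75}, each inclusion that we consider either holds on a cone or fails on a cone.

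We use Harizanov's theorem in the form stated in the introduction; see \cite[Chapter 1]{HT18}. Our reference for descriptive set theory is \cite{Kec95}. Turing functionals are treated as total monotone maps on finite strings.

\subsection{Histories}

It is convenient to record an approximation by saying which stages are devoted to the same number.

\begin{definition}
A \emph{history} is an equivalence relation $E$ on $\omega$ whose classes are finite. Let $A^E$ be the set of minima of the classes of even size. Let $A^E_s$ be the string of length $s$ such that $A^E_s(x)=1$ if and only if $x$ is the minimum of a class having an even number of elements less than $s$. If $E\leq_T X$, the \emph{degree of $E$ over $X$} is $\deg_T(A^E\oplus X)$.
\end{definition}

Thus $A^E=\lim_s A^E_s$. The minimum $x$ of a class is appointed at stage $x$ with value $0$, and its value changes at each later element of the class. The $n$-c.e.\ degrees relative to $X$ are exactly the degrees of $X$-computable histories with classes of size at most $n+1$: given an $n$-c.e.\ set, let $2x$ represent $x$, and use odd stages to record the changes.

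The \emph{crossing graph} of $E$ has the classes as vertices, two of them being adjacent if they cross. The history is \emph{noncrossing} if there are no edges; such partitions were introduced by Kreweras \cite{Kre72}. Let $\NC_n(X)$ be the set of degrees over $X$ of the $X$-computable noncrossing histories with classes of size at most $n+1$. For $n=2$ this agrees with the definition in the introduction.

\subsection{Scripts}

We next describe the histories produced by finite injury constructions in which each strategy follows a fixed finite plan.

\begin{definition}
A \emph{script} is a nonempty finite word over a fixed countable alphabet. Let $\cS$ be a nonempty set of scripts. An \emph{$\cS$-construction} maintains a finite stack of \emph{runs}, initially empty. A run has a script $w\in\cS$ and a \emph{state} $j\in\{1,\dots,|w|\}$, which is the number of letters of $w$ that it has executed. At each stage the construction does exactly one of the following.
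\begin{enumerate}
\item It \emph{pushes} a new run, in state $1$, onto the top of the stack.
\item It chooses a run on the stack in a state $j<|w|$, discards all runs above it, and \emph{advances} it to state $j+1$.
\end{enumerate}
In either case one run \emph{acts}, executing one letter. In the history of the construction, two stages are equivalent if at both of them the same run executes the same letter of the alphabet. Let $\NC_{\cS}(X)$ be the set of degrees over $X$ of the histories of $X$-computable $\cS$-constructions.
\end{definition}

We use two facts repeatedly.
\begin{enumerate}[label=(F\arabic*)]
\item Each height in the stack is eventually occupied by a \emph{permanent} run, one which is never discarded. Indeed, the first run is permanent, and the stage after the last action of a permanent run pushes another one.
\item If a run acts at stage $s$, then no other run begun before $s$ can act again without discarding it. Indeed, any such run which is still on the stack lies below it.
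\end{enumerate}
By (F2), classes belonging to different runs do not cross. Conversely, a noncrossing history is obtained by pushing a run at the minimum of each class and advancing it at the other elements. A run needed at stage $t$ cannot have been discarded earlier, as this would produce a crossing. Hence $\NC_n=\NC_{\cS}$ when $\cS$ consists of the one script $\mathtt{x}^{n+1}$.

\begin{lemma}\label{lem:ce}
$\NC_1(X)=\CE(X)$ for every $X$.
\end{lemma}

\begin{proof}
One inclusion is clear. For the other, enumerate an $X$-c.e.\ set $W$ without repetitions, at most one number per stage. Use the script $\mathtt{xx}$. If $i$ is enumerated at stage $s$ and there is a run at height $i$, advance that run. Otherwise push a new run. A run at height $i$ can be advanced only when $i$ enters $W$, so $A^E\leq_T W\oplus X$. Using $A^E\oplus X$, we can find a stage at which there are runs at heights $0,\dots,i$, none of which will be advanced later. Then $i$ cannot enter $W$ later.
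\end{proof}

\section{The third degree spectrum}

We first give a sufficient condition for a set to have c.e.\ degree and use it to prove the criterion involving d-free tuples. We then show that whenever this condition is unavailable, all of $\NC_2$ can be coded. Finally, we build a relation whose spectrum is exactly $\NC_2$.

\subsection{Only c.e.\ degrees}

A \emph{guess} about a set $Y$ is a finite partial function from $\omega$ to $\{0,1\}$. It is \emph{true} if it agrees with $Y$.

\begin{lemma}\label{lem:cert}
Suppose that we have an $X$-c.e.\ set of guesses, called \emph{refuted}, and uniformly $X$-c.e.\ sets $C_n$ of guesses defined at $n$, such that:
\begin{enumerate}[label=(\alph*)]
\item no true guess is refuted;
\item each $C_n$ contains a true guess;
\item each $\rho\in C_n$ with $\rho(n)\neq Y(n)$ is refuted.
\end{enumerate}
Then $\deg_T(Y\oplus X)\in\CE(X)$.
\end{lemma}

\begin{proof}
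Given $n$ and $k$, consider the finitely many guesses enumerated into $C_n$ within $k$ steps. By (c), we can wait until those which are not yet refuted all agree at $n$. Let $g(n,k)$ be their common value, or $0$ if none remain. Then $g\leq_T X$. By (a), $g(n,k)=Y(n)$ whenever a true guess has entered $C_n$ within $k$ steps. So by (b), $g$ converges to $Y$ with a modulus computable from $Y\oplus X$. It follows that the $X$-c.e.\ set
\[ V=\{(n,k) : (\exists l>k)\ g(n,l)\neq g(n,k)\} \]
satisfies $V\oplus X\equiv_T Y\oplus X$.
\end{proof}

The \emph{pattern} of a tuple $\bar z$ is the set of those $(i_1,\dots,i_k)$ for which $R(z_{i_1},\dots,z_{i_k})$ holds. The next notion is from \cite{HT18}, in the form used in \cite[Definition 3.1]{DHT24}.

\begin{definition}
A tuple $\bar a$ is \emph{d-free over $\bar c$} if, whenever $\varphi$ is quantifier-free and $\cA\models\varphi(\bar c,\bar a,\bar b)$, there are $\bar a',\bar b'$ with $\cA\models\varphi(\bar c,\bar a',\bar b')$ such that:
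\begin{enumerate}
\item $\bar c\bar a'$ and $\bar c\bar a$ have different patterns;
\item every existential formula true of $\bar c\bar a'\bar b'$ is true of some $\bar c\bar a''\bar b''$ having the pattern of $\bar c\bar a\bar b$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:dfree}
A relation $R$ on $\cA$ is intrinsically of c.e.\ degree on a cone if and only if there is a tuple $\bar c$ over which no tuple is d-free.
\end{theorem}

\begin{proof}
If there is a d-free tuple over every $\bar c$, then the spectrum on a cone strictly contains the c.e.\ degrees. This is \cite[Proposition 3.4]{HT18}; see also \cite[Theorem 3.2]{DHT24}.

Suppose that no tuple is d-free over $\bar c$. Say that an existential formula $\psi$ \emph{excludes} a pattern $\pi$ if no tuple $\bar c\bar z$ satisfying $\psi$ has pattern $\pi$. Let $\varphi(\bar c,\bar u,\bar v)$ be quantifier-free and let $\pi$ be a pattern for $\bar c\bar u\bar v$. Call $(\varphi,\pi)$ \emph{safe} if every $\bar c\bar a'\bar b'$ which satisfies $\varphi$, and whose pattern disagrees with $\pi$ on $\bar c\bar a'$, satisfies a formula excluding $\pi$. That $\bar a$ is not d-free says precisely that there are $\bar b$ and a safe pair $(\varphi,\pi)$ such that $\bar c\bar a\bar b$ satisfies $\varphi$ and has pattern $\pi$.

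Let $X$ compute the exclusion relation and the set of safe pairs. Let $\cB\leq_T X$ be a copy of $\cA$, and identify $\bar c$ with its image in $\cB$. A consistent assertion ``$\bar c\bar z$ has pattern $\pi$'' is a guess about $R^{\cB}$. Declare it refuted if $\bar c\bar z$ satisfies a formula excluding $\pi$. For each tuple $\bar u$ of the arity of $R$, let $C_{\bar u}$ consist of the guesses ``$\bar c\bar u\bar v$ has pattern $\pi$'' such that $\cB\models\varphi(\bar c,\bar u,\bar v)$ for some safe $(\varphi,\pi)$. These sets are $X$-c.e. In Lemma~\ref{lem:cert}, (a) holds by the definition of exclusion, (b) because no tuple is d-free, and (c) by the definition of safety.
\end{proof}

\subsection{Coding the noncrossing degrees}

For $U\subseteq 2^\omega\times 2^\omega$, put
\[ \DgSp^X(U)=\{\deg_T(y\oplus X) : (x,y)\in U,\ x\leq_T X\}. \]
The spectrum of a relation is the case where $U$ is the set of pairs $(\cB,R^{\cB})$.

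\begin{theorem}\label{thm:dichotomy}
Let $U$ be analytic. Then either $\DgSp^X(U)\subseteq\CE(X)$ on a cone, or $\NC_2(X)\subseteq\DgSp^X(U)$ on a cone.
\end{theorem}

\begin{proof}
We may assume that $U\neq\varnothing$. Write $U=\{(p(h),r(h)) : h\in\omega^\omega\}$ with $p$ and $r$ continuous. Call $G\subseteq\omega^\omega$ \emph{small} if there is $Z$ such that $\deg_T(r(h)\oplus X)\in\CE(X)$ for all $h\in G$ and all $X\geq_T Z\oplus p(h)$. Otherwise $G$ is \emph{large}. The small sets form a $\sigma$-ideal. If $\omega^\omega$ is small then the first alternative holds, so assume that it is large.

For a closed set $G$, strings $\sigma$ and $\rho$, and $n\in\omega$ (with $n<|\rho|$ in the second line), define
\begin{align*}
G[\sigma,\rho]&=\{h\in G : \sigma\subset p(h),\ \rho\subset r(h)\},\\
G[\sigma,\rho,n]&=\{h\in G : \sigma\subset p(h),\ r(h)(n)\neq\rho(n),\ \text{and $G[p(h)\res k,\rho]$ is large for all $k$}\},\\
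G^n&=\{h\in G : \text{$G[p(h)\res k,\,r(h)\res k,\,n]$ is large for all $k>n$}\}.
\end{align*}
All three sets are closed. The points of $G^n$ play the role of d-free tuples. From such a point we can change bit $n$ of $r$, and later restore any prescribed amount of $r$, without withdrawing what has been said about $p$.

\begin{claim}
If $G$ is closed and large, then some $G^n$ is large.
\end{claim}

\begin{proof}
Suppose not. Obtain $G'$ from $G$ by removing every $G^n$ and every small set of the form $G[\sigma,\rho]$ or $G[\sigma,\rho,n]$. Then $G'$ is large. Let $Z$ record which of the sets $G[\sigma,\rho]$ and $G[\sigma,\rho,n]$ are small. Take $h\in G'$ and $X\geq_T Z\oplus p(h)$. We apply Lemma~\ref{lem:cert} to $Y=r(h)$.

Declare a string $\rho$ refuted if $G[p(h)\res k,\rho]$ is small for some $k$. Let $C_n$ consist of the strings $\rho$ of length greater than $n$ for which $G[p(h)\res|\rho|,\rho,n]$ is small. Condition (a) holds because $h$ lies in no small $G[\sigma,\rho]$. Condition (b) holds because $h\notin G^n$. If $\rho\in C_n$ were unrefuted and wrong at $n$, then $h$ would lie in the small set $G[p(h)\res|\rho|,\rho,n]$. So (c) holds as well. Thus $Z$ witnesses that $G'$ is small, a contradiction.
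\end{proof}

Let $E$ be a noncrossing history with classes of size at most three, regarded as a construction with the script $\mathtt{xxx}$. Write $A=A^E$ and $A_s=A^E_s$.

\medskip
\noindent\textbf{Construction.} We define large closed sets $G_s$ and strings $\sigma_s,\rho_s$ of equal length such that $\sigma_s\subset p(h)$ and $\rho_s\subset r(h)$ for all $h\in G_s$. Begin with $G_0=\omega^\omega$ and empty strings. At stage $s$, first define a closed set $H$.
\begin{enumerate}
\item If $s=a$ is the first element of its class, choose $n_a$ such that $(G_a)^{n_a}$ is large, and let $H=(G_a)^{n_a}$.
\item If $s=b$ is the second element of a class beginning with $a$, let $H=G_a[\sigma_b,\rho_b,n_a]$.
\item If $s=c$ is the third element of a class $a<b<c$, let $H=G_a[\sigma_c,\rho_b]$.
\end{enumerate}
We check below that $H$ is large. Choose $k>|\sigma_s|$, with $k>n_a$ in case (1). Cover $H$ by countably many closed subsets of diameter at most $2^{-s}$ on which $p(h)\res k$ and $r(h)\res k$ are constant. Let $G_{s+1}$ be a large one, and let $\sigma_{s+1},\rho_{s+1}$ be the constant values. In each case $\sigma_s\subset\sigma_{s+1}$.

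The choices at stage $s$ depend only on the restriction of $E$ to $\{0,\dots,s\}$. Make them once and for all for each of the countably many such restrictions, and let $Z$ record the resulting strings. Thus $Z$ does not depend on $E$.

\medskip
\noindent\textbf{Verification.} We first observe:
\begin{equation}\label{eq:nested}
\text{if a run is on the stack when stage $t$ begins, and last acted at $s<t$, then } G_t\subseteq G_{s+1}.
\end{equation}
This is trivial for $t=s+1$. For larger $t$, the run acting at stage $t-1$ began at some stage $a>s$ by (F2), and $G_t\subseteq G_a\subseteq G_{s+1}$ by induction.

In case (2), \eqref{eq:nested} gives $\varnothing\neq G_b\subseteq G_{a+1}\subseteq(G_a)^{n_a}$, and so $H$ is large. In case (3), it gives $\varnothing\neq G_c\subseteq G_{b+1}\subseteq G_a[\sigma_b,\rho_b,n_a]$, and again $H$ is large. So the construction can be carried out.

Let $t_i$ be the stage following the last action of the permanent run at height $i$. By \eqref{eq:nested} the sets $G_{t_i}$ are nested, so their intersection is a single point $h$. We have $p(h)=\bigcup_s\sigma_s\leq_T Z\oplus E$ and $\rho_{t_i}\subset r(h)$. By (F2), we also have $A_{t_i}\subset A$.

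To compare $A$ with $r(h)$, arrange $\omega$ into a tree with root $0$. In the notation of the three cases, the parent of $a+1$ is $a$, the parent of $b+1$ is $a$, and the parent of $c+1$ is $b$. The only branching is at a node $a$ with children $a+1$ and $b+1$. By (F2),
\[ A_{a+1}=A_a\conc0,\qquad A_{b+1}\supseteq A_a\conc1,\qquad A_{c+1}\supset A_b. \]
By construction, $\rho_{a+1}$ and $\rho_{b+1}$ extend $\rho_a$ and disagree at $n_a$, while $\rho_{c+1}\supset\rho_b$. So both $s\mapsto A_s$ and $s\mapsto\rho_s$ are embeddings of this tree into $2^{<\omega}$, and $A_s\subseteq A_t$ if and only if $\rho_s\subseteq\rho_t$. Taking $t=t_i$ for large $i$, we get
\[ \{s : A_s\subset A\}=\{s : \rho_s\subset r(h)\}. \]
This set is infinite. Hence $A\oplus X\equiv_T r(h)\oplus X$ whenever $X\geq_T Z\oplus E$. The second alternative therefore holds on the cone above $Z$.
\end{proof}

\subsection{An example}

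To realize $\NC_2$ we need a single isomorphism type which permits every noncrossing history and nothing more. We do this for any set of scripts. The structure has a hidden infinite path, which represents the stack. The isomorphism type cannot record the states of the runs, so each node carries all states at once. When a node dies, at most one of its states survives.

\begin{theorem}\label{thm:realize}
Let $\cS$ be a nonempty set of scripts. There are an $\cS$-computable structure $\cM$ and an $\cS$-computable invariant unary relation $R$ on $\cM$ such that $\DgSp^X_{\cM}(R)=\NC_{\cS}(X)$ for all $X\geq_T\cS$.
\end{theorem}

\begin{proof}
Fix an $\cS$-computable list $w_0,w_1,\dots$ of $\cS$ in which each script occurs infinitely often. The \emph{nodes} of $\cM$ form a rooted tree, the children of the root having level $0$. The root is \emph{alive}. A node of level $n$ is of exactly one of three kinds: it is \emph{alive}, it is \emph{stopped}, or it \emph{points} to a single sibling with a single label $j$, where $1\leq j<|w_n|$. Nodes of the last two kinds are \emph{dead}. We require:
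\begin{enumerate}[label=(S\arabic*)]
\item an alive node has exactly one alive child, and a dead node has none;
\item each node has infinitely many stopped children;
\item if $u$ has level $n$ and $1\leq j<|w_n|$, then infinitely many nodes point to $u$ with label $j$;
\item from any node, following pointers leads in finitely many steps to an alive or stopped node.
\end{enumerate}
The children of a node thus form a labelled forest under pointing, whose isomorphism type depends only on the level and on whether the parent is alive. Working level by level, we see that (S1)--(S4) determine the whole configuration up to isomorphism.

Attach one extra element, a \emph{tag}, to each stopped node. To each node $u$ of level $n$ attach \emph{markers} $m(u,j,c)$, one for each $j\in\{1,\dots,|w_n|\}$ and each letter $c$ occurring among the first $j$ letters of $w_n$. The language has relations for parenthood, attachment, and pointing with each label. It has unary predicates for the root, the levels, the tags, and the markers of each type $(j,c)$. It has no predicate for being alive. In any copy, the dead nodes can be enumerated together with their tags or pointers.

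Define, by downward recursion on $j$,
\[ \fin(u,j)=\begin{cases}\fin(u',j+1)&\text{if $u$ points to $u'$ with label $j$,}\\ j&\text{otherwise.}\end{cases} \]
Let $R$ consist of the markers $m(u,j,c)$ such that $c$ occurs an even number of times among the first $\fin(u,j)$ letters of $w_n$, where $n$ is the level of $u$. This relation is invariant.

\medskip
\noindent\textbf{From a construction to a copy.} Take an $X$-computable $\cS$-construction with history $E$. We build a copy $\cB$, keeping a finite \emph{current path} of nodes starting from the root. A run on the stack, with script $w$ and in state $j$, \emph{sits at} a pair $(u,j)$, where $u$ is on the path and has a level $n$ with $w_n=w$. Higher runs sit at higher levels.
\begin{itemize}
\item When a run with script $w$ is pushed, extend the path by one or more new nodes, ending with a node $u$ whose level $n$ has $w_n=w$. The run sits at $(u,1)$.
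\item When the run sitting at $(u,j)$ is advanced, attach tags to the nodes beyond $u$ on the path and remove them from the path. Create a new sibling $u'$ of $u$, and let $u$ point to $u'$ with label $j$. Replace $u$ by $u'$ on the path. The run now sits at $(u',j+1)$.
\end{itemize}
At each stage we also add padding nodes, either stopped or pointing to existing nodes, in such a way that (S2) and (S3) hold in the limit. Nodes are created together with their markers. Each atomic fact is decided once its elements exist, so $\cB\leq_T X$.

By (F1), the current path converges to an infinite path. All nodes off this path are dead, which gives (S1). Only finitely many children of a given node are ever on the path. Such a child can point only to a later such child, and a padding node can point only to an earlier node. This gives (S4), so $\cB\cong\cM$.

If a run sits at $(u,j)$, then its final state is $\fin(u,j)$. This follows by downward induction on $j$, as $u$ receives a pointer with label $j$ exactly when the run is advanced again. Hence $R^{\cB}$ holds of $m(u,j,c)$ if and only if the class of the letter $c$ in that run has even size. Every class arises in this way, so $A^E\leq_T R^{\cB}\oplus X$.

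Conversely, when $u$ is created we know whether a run ever sits at $(u,j)$. If one does, then $A^E$ decides whether $m(u,j,c)\in R^{\cB}$. If none does, then we already know whether $u$ has a pointer with label $j$. Either $\fin(u,j)=j$, or we pass to $m(u',j+1,c)$ and repeat. So $R^{\cB}\leq_T A^E\oplus X$.

A construction which only pushes runs gives an $\cS$-computable presentation of $(\cM,R)$.

\medskip
\noindent\textbf{From a copy to a construction.} Let $\cB\leq_T X$ be a copy of $\cM$. We keep a path $u_0,\dots,u_k$ in $\cB$ above the root, initially empty. To each pair $(u_n,j)$ with $1\leq j\leq|w_n|$ there is \emph{assigned} a run on the stack, with script $w_n$ and in state $j$. The runs of $u_n$ lie below those of $u_{n+1}$. To \emph{install} a node $u$, put it at the end of the path, and for each $j$ such that $(u,j)$ has no run, push a run, advance it to state $j$, and assign it to $(u,j)$.

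We proceed in steps, each consisting of finitely many stages, while enumerating the dead nodes. If no node on the path is known to be dead, install the least child of the last node (or of the root) which has never been on the path. Otherwise, let $n$ be least such that $u_n$ is known to be dead, and do the following.
\begin{enumerate}
\item Take $i=k,k-1,\dots,n+1$ in turn. By (S1), $u_i$ and all its siblings are dead, so we can compute each $\fin(u_i,j)$. There is at most one $j$ with $\fin(u_i,j)>j$. If there is one, advance the run of $(u_i,j)$ to state $\fin(u_i,j)$.
\item Remove $u_n,\dots,u_k$ from the path. If $u_n$ points to $u'$ with label $j$, advance the run of $(u_n,j)$ once, reassign it to $(u',j+1)$, and install $u'$. All other runs of the removed nodes lose their assignments and never act again.
\end{enumerate}
We work from the top of the stack downwards, so each run is still on the stack when it is advanced.

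An alive node is never removed from the path. Moreover, each alive node other than the root is eventually installed. If not, take the first one which is not, and let $v$ be its parent. Every child of $v$ which is installed is later removed. By (S4), the path ends at $v$ infinitely often, and each time the least unused child of $v$ is installed. This is a contradiction. In particular there are infinitely many stages, and we have an $X$-computable $\cS$-construction. Let $E$ be its history.

By downward induction on $j$, a run which is ever assigned to $(u,j)$ has final state $\fin(u,j)$. Consider a class of $E$, belonging to a letter $c$ of some run. At the end of the step in which the class begins, either the run has been abandoned, and we know the whole class, or it is assigned to some $(u,j)$, and the class has even size if and only if $m(u,j,c)\in R^{\cB}$. So $A^E\leq_T R^{\cB}\oplus X$.

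To decide whether $m(u,j,c)\in R^{\cB}$, wait until $u$ is installed or is seen to be dead. In the first case $A^E$ gives the answer. In the second, either $\fin(u,j)=j$, or we pass to $m(u',j+1,c)$ and repeat. So $R^{\cB}\leq_T A^E\oplus X$.
\end{proof}

\begin{theorem}\label{thm:third}
There is a computable unary relation on a computable structure whose degree spectrum relative to each $X$ is $\NC_2(X)$, and $\CE(X)\subsetneq\NC_2(X)\subsetneq\DCE(X)$. The degree spectrum on a cone of any relation on any structure is the computable degree, is the c.e.\ degrees, or contains $\NC_2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:realize} with $\cS=\{\mathtt{xxx}\}$. The inclusions follow from Lemma~\ref{lem:ce} and the definitions. They are shown to be strict in Theorem~\ref{thm:join}, whose proof does not use this section. By Theorem~\ref{thm:dichotomy}, a spectrum which does not contain $\NC_2$ is contained in the c.e.\ degrees. By Harizanov's theorem, it is then either the computable degree or all of the c.e.\ degrees.
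\end{proof}

\section{Many spectra above the third}\label{sec:above}

By Theorem~\ref{thm:realize}, to separate spectra it is enough to separate the classes $\NC_{\cS}$. One priority argument will serve for all of our examples.

\subsection{Forcing crossings}

\begin{lemma}\label{lem:diag}
Let $w$ be a script of length $\ell$, and let $X$ be any set. There is an $X$-computable $\{w\}$-construction whose history $E$ has the following property. Let $F\leq_T X$ be any history with the same degree over $X$ as $E$. Then some permanent run executes all of $w$, at stages $s_0<\dots<s_{\ell-1}$, and there are $s_\ell>s_{\ell-1}$ and
\[ 0=k_0=t_0<k_1<t_1<\dots<k_\ell<t_\ell \]
such that the strings $\alpha_i=A^E_{s_i}$ and $\beta_i=A^F_{t_i}\res k_i$ satisfy, for $i<j\leq\ell$:
\begin{enumerate}[label=(\alph*)]
\item if $\alpha_i\subseteq\alpha_j$, then $\beta_i\subseteq\beta_j$;
\item if $i\geq1$ and $\beta_i\subseteq\beta_j$, then $\alpha_i$ and $\alpha_j$ agree on $\{0,\dots,s_{i-1}\}$.
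\end{enumerate}
\end{lemma}

\begin{proof}
List the triples $(F,\Phi,\Psi)$ consisting of a partial $X$-computable binary relation and two functionals relative to $X$. A run at height $e$ works for the $e$th triple. Suppose that it is in state $i<\ell$, having acted at $s_0,\dots,s_{i-1}$. It \emph{requires attention} at stage $s$ if a search of $s$ steps finds $k_i,t_i$ with $t_{i-1}<k_i<t_i$ such that $F$ is defined and is an equivalence relation below $t_i$, and
\begin{equation}\label{eq:agree}
A^F_{t_i}\res k_i\subseteq\Phi(A^E_s),\qquad A^E_s\res(s_{i-1}+1)\subseteq\Psi(A^F_{t_i}\res k_i).
\end{equation}
At each stage, advance the lowest run which requires attention, and record its $k_i,t_i$. If there is no such run, push a new one.

Suppose that $F$ is a history with $\Phi(A^E)=A^F$ and $\Psi(A^F)=A^E$. Consider the permanent run for this triple, and let $i$ be its final state. Choose $k_i>t_{i-1}$ such that $\Psi(A^F\res k_i)$ has length greater than $s_{i-1}$, and then $t_i>k_i$ with $A^F_{t_i}\res k_i\subset A^F$. Then \eqref{eq:agree} holds for all large $s$. So $i=\ell$, and we let $s_\ell$ be such an $s$. Now \eqref{eq:agree} holds with $s=s_i$ for each $i\in\{1,\dots,\ell\}$. Properties (a) and (b) follow from the monotonicity of $\Phi$ and $\Psi$, since $\beta_0$ is empty.
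\end{proof}

Let $w$ be a word in which each letter occurs exactly twice. Let $\Gamma(w)$ be the graph on its letters in which two letters are adjacent if their occurrences alternate. Let $w^+$ be the script obtained by doubling the second occurrence of each letter. Thus each witness is appointed, and later is put into the set and taken out again.

\begin{lemma}\label{lem:graph}
There is a degree in $\NC_{\{w^+\}}(X)$ such that the crossing graph of every $X$-computable history of that degree contains $\Gamma(w)$ as a subgraph.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:diag} to $w^+$, and keep its notation. Number the positions of $w^+$ from $0$, and let the letter $c$ occur at positions $b_c<f_c<f_c+1$. Call an index \emph{ordinary} if it is not of the form $f_c+1$. By (F2), $\alpha_i\subseteq\alpha_j$ for ordinary $i\leq j$, since the changes made by our run in between cancel in pairs. For the same reason $\alpha_{b_c}\subseteq\alpha_{f_c+1}$. On the other hand, $\alpha_{b_c+1}$ and $\alpha_{f_c+1}$ disagree at $s_{b_c}$. The indices $b_c$, $b_c+1$ and $f_c$ are ordinary, so
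\[ \beta_{b_c}\subseteq\beta_{b_c+1}\subseteq\beta_{f_c},\qquad \beta_{b_c}\subseteq\beta_{f_c+1},\qquad \beta_{b_c+1}\not\subseteq\beta_{f_c+1}. \]
Hence $\beta_{f_c}$ and $\beta_{f_c+1}$ disagree at some $y_c\in[k_{b_c},k_{b_c+1})$. This $y_c$ is the minimum of an $F$-class which has an element $z_c\in[t_{f_c},t_{f_c+1})$. Different letters give different classes. If $b_c<b_d<f_c<f_d$, then $y_c<y_d<z_c<z_d$, so the two classes cross.
\end{proof}

\begin{theorem}\label{thm:join}
For every $X$, there are two degrees in $\NC_2(X)$ whose join is in no $\NC_n(X)$. Consequently $\CE(X)\subsetneq\NC_2(X)\subsetneq\DCE(X)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:graph} to $w=\mathtt{xyxy}$. We get a history $E$ of a $\{w^+\}$-construction whose degree contains no noncrossing history. Let $E_{\mathtt{x}}$ keep the classes of the letter $\mathtt{x}$ and split the other classes into singletons. Define $E_{\mathtt{y}}$ similarly. Each keeps at most one class from each run, and so is noncrossing. The set $A^E$ is the union of $A^{E_{\mathtt{x}}}$ and $A^{E_{\mathtt{y}}}$, which are separated by an $X$-computable set. So the degree of $E$ is the join of two degrees in $\NC_2(X)$. The last assertion follows because $\CE(X)$ and $\DCE(X)$ are closed under join.
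\end{proof}

\begin{theorem}\label{thm:many}
The partial order $(\mathcal{P}(\omega),\subseteq)$ embeds into the degree spectra on a cone which lie strictly between the c.e.\ degrees and the d.c.e.\ degrees.
\end{theorem}

\begin{proof}
For $n\geq3$, let $\gamma_n$ be the word $1,n,2,1,3,2,\dots,n,n-1$. Then $\Gamma(\gamma_n)$ is a cycle of length $n$. For $I\subseteq\{4,5,\dots\}$, let $\cS_I=\{\mathtt{xxx}\}\cup\{\gamma_n^+ : n\in I\}$. By Theorem~\ref{thm:realize}, $\NC_{\cS_I}$ is a spectrum. It increases with $I$, and $\NC_2\subseteq\NC_{\cS_I}\subseteq\DCE$.

Classes of different runs do not cross. So every cycle in the crossing graph of an $\cS_I$-construction has its length in $I$. Hence the d.c.e.\ degree given by Lemma~\ref{lem:graph} for $\gamma_n$ belongs to $\NC_{\cS_I}(X)$ if and only if $n\in I$. This shows that we have an embedding, and the case $n=3$ shows that $\NC_{\cS_I}\neq\DCE$.
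\end{proof}

\subsection{There is no fourth spectrum}

The class $\NC_3$ is a spectrum by Theorem~\ref{thm:realize}. So is $\DCE$: take the equivalence structure with infinitely many classes of each of the sizes $1$, $2$ and $3$, and the relation of lying in a class of size $2$.

\begin{theorem}\label{thm:nofourth}
For every $X$, we have $\NC_3(X)\cap\DCE(X)=\NC_2(X)$, and both $\NC_3(X)$ and $\DCE(X)$ strictly contain $\NC_2(X)$. Hence there is no least degree spectrum on a cone strictly containing $\NC_2$.
\end{theorem}

\begin{proof}
We suppress $X$. Theorem~\ref{thm:join} gives $\DCE\neq\NC_2$. Apply Lemma~\ref{lem:diag} to $\mathtt{xxxx}$. Then $\alpha_1\subseteq\alpha_3$ and $\alpha_2\subseteq\alpha_4$, while $\alpha_1$ and $\alpha_2$ disagree at $s_0$. So $\beta_1\subseteq\beta_3$, $\beta_2\subseteq\beta_4$, and $\beta_1\not\subseteq\beta_2$. Some class of $F$ therefore has at least four elements. Thus $\NC_3\not\subseteq\DCE$.

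It remains to show that $\NC_3\cap\DCE\subseteq\NC_2$. Let $E$ be a computable noncrossing history with classes of size at most four, and write $A=A^E$ and $A_s=A^E_s$. Suppose that $\Phi(D)=A$ and $\Psi(A)=D$, where $D$ has a d.c.e.\ approximation $(D_t)$. We denote the elements of a class by $x<b<c<d$, as far as they exist. The plan is to hand either the first or the last change of $x$ to a separate witness which changes only once. The choice must be made so that $A$ computes this witness. Since $E$ is noncrossing:
\begin{equation}\label{eq:frozen}
\begin{minipage}{0.85\textwidth}
a class with minimum less than $x$ has no element between two elements of the class of $x$, and a class with minimum in $(x,b)$ has no element after $b$.
\end{minipage}
\end{equation}

Suppose that $b$ exists. Say that $x$ has \emph{type 2} if there are $t_0<b$ and a string $\delta$ with
\[ \delta\subset D_{t_0},\qquad \delta\subseteq\Psi(A_b),\qquad \Phi(\delta)(x)=0, \]
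and fix the first such $t_0$ and $\delta$. Otherwise $x$ has \emph{type 1}. The type is computable from $b$.

Suppose that $x$ has type 2 and $c$ exists. Search for the least $t\geq c$ such that (i) $\delta\subset D_t$, or (ii) $t$ lies in a class with minimum less than $x$, or (iii) $t=d$. The search ends: if (ii) and (iii) never occur, then $A_b\subset A$ by \eqref{eq:frozen}, and so $\delta\subset D$. If it ends at $t=d$, we \emph{cancel} $c$ and $d$. If $d$ exists and is not cancelled, then by \eqref{eq:frozen} the search ended with (i).

Let $T_1$ be the set of $x$ of type 1. Let $T_2$ be the set of $x$ of type 2 for which $d$ exists and is not cancelled.

\begin{claim}
$T_1$ and $T_2$ are computable from $A$.
\end{claim}

\begin{proof}
Let $x$ be the minimum of a class. First suppose that $x\notin A$, so that $x\notin T_2$. Using $A$, find $\delta\subset D$ with $\Phi(\delta)(x)=0$, then $\alpha\subset A$ with $|\alpha|>x$ and $\delta\subseteq\Psi(\alpha)$, and then $t$ with $\alpha\subseteq A_t$ and $\delta\subset D_t$. Suppose that $b$ exists and $b>t$. By \eqref{eq:frozen}, $A_b$ agrees with $A_t$ below $x$ and with $A$ on $(x,b)$. Also $A_b(x)=0$. So $\alpha\subseteq A_b$, and $x$ has type 2. We can therefore decide whether $x\in T_1$ by looking at the stages up to $t$.

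Now suppose that $x\in A$. Then $b$ exists, and we can find the type. Assume that it is 2, with witnesses $t_0$ and $\delta$. As $\Phi(\delta)(x)=0$, there is $y$ with $\delta(y)\neq D(y)$. Using $A$, find such a $y$ and a stage $t_1>t_0$ with $D_{t_1}(y)=D(y)$. We cannot have $\delta\subset D_t$ for any $t\geq t_1$, as the approximation would then change three times at $y$. So if $x\in T_2$, then $c<t_1$. If there is such a $c$, then $d$ exists because $x\in A$, and we can check whether it is cancelled.
\end{proof}

Define a computable history $E'$ by replacing each stage $s$ by two stages $2s$ and $2s+1$. A class of $E$ with at least two elements gives rise to the classes
\[ \{2x,2b\},\ \{2b+1,2c,2d\}\quad\text{for type 1},\qquad \{2x,2d\},\ \{2x+1,2b,2c\}\quad\text{for type 2}, \]
where absent or cancelled elements are omitted. All other stages are singletons. The two classes in each pair do not cross, and any other crossing would give a crossing in $E$. So the degree of $A'=A^{E'}$ is in $\NC_2$.

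Put $T=T_1\cup T_2$. For each minimum $x$, we have $2x\in A'$ if and only if $x\in T$, and $2x+1\in A'$ if and only if $x\in A\setminus T$. For $x$ of type 1, we have $2b+1\in A'$ if and only if $x\notin A$. There are no other elements of $A'$, so $A'\leq_T A$ by the claim. Conversely, if $2x\notin A'$ then $A(x)=A'(2x+1)$. If $2x\in A'$, find $b$ and the type of $x$. For type 2 we have $x\in A$, and for type 1 we have $A(x)=1-A'(2b+1)$. Thus $A\equiv_T A'$.
\end{proof}

\section{\texorpdfstring{All of the $\Delta^0_2$ degrees}{All of the Delta02 degrees}}\label{sec:top}

Let $\cC$ be the set of infinite sequences $q$ of binary strings which converge, in the sense that for some $A\in2^\omega$, each initial segment of $A$ is an initial segment of almost every $q(s)$. We write $A=\lim q$. If a spectrum contains all $\Delta^0_2$ degrees, then $\cC$ is covered by countably many Borel sets, according to the indices used to code $\lim q$. We show that one of these sets contains a copy of the entire limit operator.

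\subsection{A partition theorem for limits}

\begin{theorem}\label{thm:ramsey}
Let $\cC=\bigcup_{i\in\omega}P_i$ with each $P_i$ Borel. There are $i$, a continuous map $\Theta\colon\cC\to P_i$, and a continuous injection $e\colon2^\omega\to2^\omega$ such that $\lim\Theta(q)=e(\lim q)$ for all $q\in\cC$.
\end{theorem}

For a fixed limit $A$, an ultrafilter argument gives a tree of approximations to $A$ lying in one $P_i$. We need to choose the ultrafilters so that we can return to this tree after following a wrong guess about $A$, and we need the trees to fit together over a perfect set of limits. Partition theorems parametrized by perfect sets appear in \cite{Mil89}. Related questions about a single ultrafilter and perfect trees are studied in \cite{CGH21}.

In this section a \emph{word} is a finite sequence of binary strings. For a string $\tau$, let $V_\tau$ be the set of nonempty words all of whose terms extend $\tau$, ordered by end-extension. Call $D\subseteq V_\tau$ \emph{recurrent} if it is nonempty and every extension in $V_\tau$ of a member of $D$ has a further extension in $D$. The following lemma uses a maximal filter of dense sets, as in the construction of irresolvable spaces going back to Hewitt \cite{Hew43}.

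\begin{lemma}\label{lem:ultra}
There is a family $\cG_\tau$ of recurrent subsets of $V_\tau$ which is closed under finite intersections and generates a nonprincipal ultrafilter $\cU_\tau$.
\end{lemma}

\begin{proof}
Write $V=V_\tau$, and let $[v]$ be the set of extensions of $v$ in $V$. A set is \emph{dense} if it meets each $[v]$. Let $\cF$ be a maximal family of dense sets closed under finite intersections. Say that $D$ is \emph{thick at $v$} if $F\cap[v]\subseteq D$ for some $F\in\cF$. This property passes to finite intersections and to extensions of $v$, and it implies that $D$ meets $[v]$.

For any $D$ and $v$, one of $D$ and $V\setminus D$ is thick at some extension of $v$. Indeed, if $V\setminus D$ is not, then $D\cup(V\setminus[v])$ has dense intersection with each member of $\cF$. By maximality it belongs to $\cF$, and so $D$ is thick at $v$.

Let $\cG_\tau$ be a maximal family, closed under finite intersections, of nonempty sets which are thick at each of their elements. Its members are recurrent, and hence infinite. For any $D$, the set $D^\circ=\{v\in D : D\text{ is thick at }v\}$ is thick at each of its elements. If neither $D^\circ$ nor $(V\setminus D)^\circ$ belongs to $\cG_\tau$, then by maximality some $G\in\cG_\tau$ is disjoint from both. Take $v\in G$ and an extension $v'$ at which, say, $D$ is thick. Then $G\cap D$ is thick at $v'$, so it contains an extension of $v'$. This extension lies in $G\cap D^\circ$, a contradiction. So $\cG_\tau$ generates an ultrafilter.
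\end{proof}

Fix $A\in2^\omega$. A \emph{node} for $A$ is a finite sequence $u=(v_0,\dots,v_{n-1})$ with $v_j\in V_{A\res j}$. An \emph{$A$-tree with stem $t$} is a tree $L$ of nodes, containing $t$ and with all nodes comparable to $t$, such that $\{v : u\conc v\in L\}\in\cU_{A\res|u|}$ whenever $t\subseteq u\in L$. We write $[L]$ for its set of paths. The next lemma is a version of Louveau's theorem \cite{Lou76}; we include the proof.

\begin{lemma}\label{lem:louveau}
If $\prod_n V_{A\res n}$ is covered by Borel sets $Q_0,Q_1,\dots$, then some $Q_i$ contains $[L]$ for some $A$-tree $L$.
\end{lemma}

\begin{proof}
Call a node $t$ \emph{good for $Q$} if $[L]\subseteq Q$ for some $A$-tree $L$ with stem $t$. If almost all immediate successors of $t$, in the sense of the ultrafilter, are good for $Q$, then so is $t$. Call $Q$ \emph{decided} if each node is good for $Q$ or for its complement. Basic clopen sets are decided, and so are complements of decided sets.

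Suppose that $Q_0,Q_1,\dots$ are any decided sets. Let $N$ be a set of nodes, none of them good for any $Q_i$, which contains almost all immediate successors of each of its members. We claim that each $t\in N$ is good for the complement of $\bigcup_i Q_i$. For $u\in N$, choose an $A$-tree $L_{i,u}$ with stem $u$ whose paths avoid $Q_i$. Consider the nodes $u\supseteq t$ such that, for each $i\leq|u|-|t|$, the node $u_i=u\res(|t|+i)$ is in $N$ and $u\in L_{i,u_i}$. With the initial segments of $t$, they form an $A$-tree whose paths avoid every $Q_i$. This proves the claim.

Taking $N$ to be the set of nodes which are not good for $\bigcup_i Q_i$, we see that this union is decided. So all Borel sets are decided. Finally, if the lemma failed, we could take $N$ to be the set of all nodes, and find a path outside the cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
The hypothesis is $\Pi^1_1$ and the conclusion is $\Sigma^1_2$ in Borel codes for the $P_i$. By Shoenfield absoluteness, we may pass to a forcing extension and assume that $2^{\aleph_0}>\aleph_1$.

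Write $\cat(u)$ for the concatenation of a finite or infinite sequence of words. If $u\in\prod_n V_{A\res n}$, then $\cat(u)\in\cC$ has limit $A$. By Lemma~\ref{lem:louveau}, for each $A$ there are $i$ and an $A$-tree $L_A$ such that $\cat$ maps $[L_A]$ into $P_i$. Shrinking $L_A$, we may assume that each of its nodes $u$ extending the stem has its set of successors in $\cG_{A\res|u|}$.

The set of all trees $L$ of sequences of nonempty words such that $\cat$ maps $[L]$ into $P_i$ is coanalytic, and so is a union of $\aleph_1$ Borel sets. Since there are more than $\aleph_1$ sets $A$, we can fix $i$, one of these Borel sets $H$, a stem $t$ of some length $m$, and an uncountable set $Y$ of sets $A$ with a common value of $A\res m$, such that $L_A$ has stem $t$ and lies in $H$ for all $A\in Y$.

Give $H$ a Polish topology finer than its usual one. After removing countably many points, the set $Q=\{(A,L_A) : A\in Y\}$ has no isolated points. Let $\overline Q$ be its closure in $2^\omega\times H$. For a nonempty compact $K\subseteq\overline Q$ and a string $\tau$, put
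\[ K_\tau=\{(A,L)\in K : \tau\subset A\},\qquad L(\tau)=\bigcap\{L : (A,L)\in K_\tau\},\qquad D(\tau,u)=\{v\in V_\tau : u\conc v\in L(\tau)\}. \]
Consider the following property of $K$:
\begin{equation}\label{eq:rec}
\text{if $K_\tau\neq\varnothing$, $u\in L(\tau)$, and $|u|=|\tau|\geq m$, then $D(\tau,u)$ is recurrent.}
\end{equation}
The statements ``$K_\tau\neq\varnothing$'' and ``$u\in L(\tau)$'' are clopen conditions on $K$ in the Vietoris topology, so \eqref{eq:rec} is a $G_\delta$ condition. It holds for finite $K\subseteq Q$, because $\cG_\tau$ is closed under finite intersections. These finite sets are dense, so \eqref{eq:rec} holds for comeager many $K$.

The pairs of points with different first coordinates form a dense open subset of $\overline Q\times\overline Q$. By the Kuratowski--Mycielski theorem \cite[8.8 and 19.1]{Kec95}, comeager many $K$ are perfect and project injectively to $2^\omega$. Fix such a $K$ satisfying \eqref{eq:rec}. Let $e$ be a homeomorphism of $2^\omega$ onto its projection.

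For $A$ in the range of $e$, call a sequence $u=(v_0,\dots,v_{n-1})$ extending $t$ \emph{legal for $A$} if $v_j\in D(A\res j,u\res j)$ for $m\leq j<n$. Then $u\in L(A\res n)$. The stem $t$ is legal for every such $A$.

\medskip
\noindent\textbf{Construction.} Given $q\in\cC$, let $A_s=e(q(s)\conc0^\omega)$. These sets converge to $A=e(\lim q)$. We define sequences $u_s$ legal for $A_s$, starting with $u_0=t$. Suppose that $u_s=(v_0,\dots,v_{n-1})$.
\begin{itemize}
\item If $A_{s+1}\res n=A_s\res n$, obtain $u_{s+1}$ by appending the least element of $D(A_s\res n,u_s)$.
\item Otherwise, let $j$ be the first position at which $A_s$ and $A_{s+1}$ differ, so that $m\leq j<n$. The concatenation $v_jv_{j+1}\cdots v_{n-1}$ lies in $V_{A_s\res j}$ and extends $v_j\in D(A_s\res j,u_s\res j)$. By recurrence, it has an extension in $D(A_s\res j,u_s\res j)$. Let $v$ be the least one, and let $u_{s+1}=(v_0,\dots,v_{j-1},v)$.
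\end{itemize}
In both cases $u_{s+1}$ is legal for $A_{s+1}$ and $\cat(u_s)\subseteq\cat(u_{s+1})$. Put $\Theta(q)=\bigcup_s\cat(u_s)$.

\medskip
\noindent\textbf{Verification.} Once $A_s\res(j+1)$ has settled, the terms of $u_s$ with index at most $j$ are never changed or removed, and any which are missing are supplied. So the $u_s$ converge to an infinite sequence $u$ whose initial segments of length at least $m$ are legal for $A$. Hence $u\in[L]$, where $(A,L)\in K$. As $L\in H$, the sequence $\Theta(q)=\cat(u)$ lies in $P_i$, and its limit is $A$. Finally, $\Theta$ is continuous because $u_s$ depends only on $q(0),\dots,q(s)$.
\end{proof}

\subsection{Uniformity}

\begin{theorem}\label{thm:uniform}
For a relation $R$ on a structure $\cA$, the following are equivalent.
\begin{enumerate}
\item The degree spectrum of $R$ on a cone contains all $\Delta^0_2$ degrees.
\item There are $Z$ and Turing functionals $\Phi,\Psi,\Lambda$ such that for every $q\in\cC$, the structure $\cB=\Phi^{Z\oplus q}$ is a copy of $\cA$, and
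\[ R^{\cB}=\Psi^{Z\oplus q\oplus\lim q},\qquad \lim q=\Lambda^{Z\oplus q\oplus R^{\cB}}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
By the limit lemma, (2) implies (1). Suppose that (1) holds on the cone above $Z_0$. For $q\in\cC$, the set $\lim q$ is $\Delta^0_2$ in $Z_0\oplus q$. So some triple of functionals behaves as in (2) for this $q$, with $Z_0$ in place of $Z$. The set $P_i$ of those $q$ for which the $i$th triple does so is Borel. Take $i$, $\Theta$ and $e$ from Theorem~\ref{thm:ramsey}, and let $Z$ compute $Z_0$ and codes for $\Theta$, $e$ and $e^{-1}$. Given any $q\in\cC$, apply the $i$th triple to $\Theta(q)$, using $e$ and $e^{-1}$ to pass between $\lim q$ and $\lim\Theta(q)$.
\end{proof}

Given relations $R_1$ on $\cA_1$ and $R_2$ on $\cA_2$, form the disjoint union of the structures, with predicates for the two parts. Equip it with the union of the relations, adding dummy arguments to make the arities agree. Its spectrum consists of the joins $\mathbf{d}_1\vee\mathbf{d}_2$ with $\mathbf{d}_j$ in the spectrum of $R_j$. Theorem~\ref{thm:join} shows that this can produce new degrees, even when the two relations are the same. But it cannot produce all of the $\Delta^0_2$ degrees from two smaller spectra.

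\begin{theorem}\label{thm:prime}
If the spectrum on a cone of the disjoint union contains all $\Delta^0_2$ degrees, then so does the spectrum of $R_1$ or that of $R_2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:uniform} to the union, and work relative to $Z$. For $q\in\cC$, let $S_1(q)$ and $S_2(q)$ be the relations on the two parts of the copy. Each is computable from $q\oplus\lim q$, and together with $q$ they compute $\lim q$. Let $\psi(x,\tau)$ be the initial segment of $S_1(q)$ produced by the functional from a word $x\subset q$ and a string $\tau\subset\lim q$. We regard $\psi$ as defined on all pairs and monotone in both arguments. As in a minimal degree construction, there are two cases.

\medskip
\noindent\textit{Case 1: There are $x$ and $\tau$ such that $\psi(xv,\tau')$ and $\psi(xv,\tau'')$ are compatible for all $v\in V_\tau$ and all $\tau',\tau''\supseteq\tau$.} Given $C\in\Delta^0_2(X)$, choose an $X$-computable $q\in\cC$ which begins with $x$, has all later terms extending $\tau$, and has limit $\tau\conc C$. Then $S_1(q)\leq_T X$, since any output obtained from an initial segment of $q$ and an extension of $\tau$ is correct. Hence $S_2(q)\oplus X\equiv_T C\oplus X$.

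\medskip
\noindent\textit{Case 2: Otherwise.} Given $x$, $\tau$, $\tau_0\supseteq\tau\conc0$ and $\tau_1\supseteq\tau\conc1$, we can find $v\in V_\tau$ and $\tau_j'\supseteq\tau_j$ such that $\psi(xv,\tau_0')$ and $\psi(xv,\tau_1')$ are incompatible. To do so, first extend $x$ by a word in $V_{\tau_0}$ so that two extensions of $\tau_0$ give outputs which disagree at some $n$. Then continue with an approximation to $\tau_1\conc0^\omega$, all of whose terms extend $\tau_1$, until the output at $n$ is defined on an extension of $\tau_1$. It disagrees with one of the first two outputs.

For fixed $x$ and $\tau$, consider the following property of a nonempty compact $K\subseteq2^\omega$:
\begin{equation}\label{eq:split}
\begin{minipage}{0.85\textwidth}
there are $v\in V_\tau$ and $k>|\tau|$ such that $\psi(xv,A\res k)$ and $\psi(xv,A'\res k)$ are incompatible whenever $A,A'\in K$ extend $\tau\conc0$ and $\tau\conc1$ respectively.
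\end{minipage}
\end{equation}
This is an open condition. It is dense, by applying the previous paragraph to finitely many pairs in succession. So some perfect $K$ satisfies \eqref{eq:split} for all $x$ and $\tau$.

Let $X$ compute the tree of $K$, and let $C\in\Delta^0_2(X)$. Choose $A\in K$ with $A\oplus X\equiv_T C\oplus X$, and an $X$-computable sequence of strings converging to $A$. We build $q\leq_T X$. At step $s$, append the $s$th string of this sequence. Then \emph{treat} each of its initial segments $\tau$ which has not been treated before: append a word $v$ as in \eqref{eq:split}, where $x$ is the part of $q$ built so far. For each $n$, eventually the approximating strings extend $A\res n$ and all initial segments of $A\res n$ have been treated. From then on, all terms of $q$ extend $A\res n$. So $\lim q=A$.

Finally, $S_1(q)\oplus X$ computes $A$. Knowing $\tau=A\res n$, wait until $\tau$ is treated, say with $x$, $v$ and $k$. Then $A(n)$ is the unique $j$ such that $\psi(xv,A'\res k)\subset S_1(q)$ for some $A'\in K$ extending $\tau\conc j$. Thus $S_1(q)\oplus X\equiv_T C\oplus X$.
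\end{proof}

\begin{corollary}\label{cor:directed}
The intermediate degree spectra on a cone have a least element, are directed upwards, and have no maximal element.
\end{corollary}

\begin{proof}
The first two assertions follow from Theorems~\ref{thm:third} and~\ref{thm:prime}. For the third, let $R$ have intermediate spectrum. For each $X$ on a cone, some $X$-computable $q\in\cC$ has $\deg_T(\lim q\oplus X)\notin\DgSp^X_{\cA}(R)$. The set of $X$ for which a given index computes such a $q$ is Borel. One of these sets is cofinal in the Turing degrees, and so contains the paths through a pointed perfect tree $T$, by Martin's lemma \cite{Mar68}; see \cite[Section 1]{Lut23}.

Write $q^X$ for the approximation computed by this index from $X\in[T]$. For each $n$, the set $\{X\in[T] : n\in\lim q^X\}$ is both $F_\sigma$ and $G_\delta$. By the Hausdorff--Kuratowski theorem \cite[22.27]{Kec95}, there is one countable ordinal $\beta$ such that all of these sets are $\beta$-differences of open sets. If $X\in[T]$ computes a presentation of $\beta$ and codes for the open sets, then $\lim q^X$ is $\beta$-c.e.\ in $X$. Such $X$ are cofinal, so the spectrum of $R$ on a cone does not contain all $\beta$-c.e.\ degrees.

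By \cite[Theorem 4.17]{DHT24}, some relation on $(\omega,<)$ has an intermediate spectrum on a cone which does contain all $\beta$-c.e.\ degrees. By Theorem~\ref{thm:prime}, its disjoint union with $R$ has an intermediate spectrum strictly containing that of $R$.
\end{proof}

We close with some questions. By \cite[Corollary 4.5]{DHT24}, a block function whose spectrum goes beyond the c.e.\ degrees also goes beyond the d.c.e.\ degrees, so its spectrum is not $\NC_2$.

\begin{question}
Is there a least intermediate spectrum on a cone among the relations on $(\omega,<)$?
\end{question}

\begin{question}
Are there finitely many spectra strictly containing $\NC_2$ such that every spectrum strictly containing $\NC_2$ contains one of them?
\end{question}

The proof of Theorem~\ref{thm:ramsey} adds an unbounded number of changes to an approximation, so it does not apply to the levels of the Ershov hierarchy.

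\begin{question}
If a spectrum on a cone contains all d.c.e.\ degrees, must it contain them uniformly?
\end{question}

\end{document}
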